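\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ep}{\varepsilon}

\title[Speed of the front in a model of $X+Y\to 2X$]{The speed of the front in a one dimensional model of $X+Y\to 2X$ depends on the mobility of $Y$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS {\it subject classifications}. Primary 60K35, 82C22; secondary 82C24, 82C41.}

\begin{document}

\begin{abstract}
We study the reaction $X+Y\to2X$ on the integer lattice with exclusion. The two species jump at rates $D_X$ and $D_Y$, and a $Y$ particle is converted as soon as it has an $X$ neighbor. Simulations have suggested that in such models the speed of the front does not depend on $D_Y$. We prove that, at every density $\rho$, the speed equals $\rho D_X/(1-\rho)$ when $D_Y=0$ and returns to this value as $D_Y\to\infty$. Nevertheless, the independence fails: for large $D_Y$ the front is faster by $(\kappa+o(1))D_X^{3/2}D_Y^{-1/2}$, with a constant $\kappa=\kappa(\rho)>0$ which we identify.
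\end{abstract}

\maketitle

\section{Introduction}

We study the following lattice model of an autocatalytic reaction, or of an infection in a moving population. Each site of $\mathbb Z$ is empty or holds one particle, of type $X$ or $Y$. A particle jumps to each of its empty neighboring sites, at rate $D_X>0$ if it is of type $X$ and at rate $D_Y\ge0$ if it is of type $Y$. A $Y$ particle with an $X$ neighbor is converted into an $X$ particle at once. In particular, a block of adjacent $Y$ particles is converted as soon as its left end is touched.

At time $0$ there is an $X$ particle at the origin and site $1$ is empty. All other sites are occupied independently with probability $\rho\in(0,1)$, by $X$ particles on the left and by $Y$ particles on the right. We call the rightmost $X$ particle the {\it leader}, and its position $r_t$ the {\it front}.

Site $r_t+1$ is always empty. Seen from the front, the state is a pair of binary sequences: $\xi_j$, $j\ge1$, is the occupation of $r_t-j$, and $\zeta_x$, $x\ge1$, is the occupation of $r_t+1+x$. Let $\theta$ delete the first term of a sequence. Let $0\xi$ and $1\xi$ denote concatenations, let $\xi^{j,j+1}$ be $\xi$ with two terms exchanged, and let $n$ be the number of initial ones of $\zeta$. The generator is
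\begin{equation}\label{gen}
\begin{aligned}
\cL F={}&D_X\sum_{j\ge1}[F(\xi^{j,j+1},\zeta)-F]+D_Y\sum_{x\ge1}[F(\xi,\zeta^{x,x+1})-F]\\
&+D_X[F(1^n0\xi,\theta^{n+1}\zeta)-F]+D_X(1-\xi_1)[F(\theta\xi,0\zeta)-F]\\
&+D_Y\zeta_1[F(1\xi,\theta\zeta)-F].
\end{aligned}
\end{equation}
We prove two theorems.

\begin{theorem}\label{thm1} (Immobile $Y$ particles) If $D_Y=0$, then almost surely
$$\lim_{t\to\infty}\frac{r_t}{t}=\frac{\rho}{1-\rho}\,D_X .$$
\end{theorem}

\begin{theorem}\label{thm2} (Fast $Y$ particles) For every $\rho\in(0,1)$ there are a constant $\kappa\in(0,\infty)$ and a function $e(K)$ tending to $0$ as $K\to\infty$ such that, for all sufficiently large $K=D_Y/D_X$, almost surely
$$\limsup_{t\to\infty}\left|\frac{r_t}{D_Xt}-\frac{\rho}{1-\rho}-\frac{\kappa}{\sqrt K}\right|\le\frac{e(K)}{\sqrt K}.$$
The constant $\kappa$ is given by (\ref{kappa}) below.
\end{theorem}

Thus the speed has the same explicit value at the two ends of the range of $D_Y$, and yet it is neither constant nor monotone in $D_Y$. Theorem \ref{thm2} controls both the lower and the upper limit of $r_t/t$. We do not prove that these coincide for $D_Y>0$, and the conclusion does not require it. We expect the front to be strictly faster than $\rho D_X/(1-\rho)$ for every $D_Y>0$, but we prove this only for large $D_Y$.

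Models of this kind were investigated by Mai, Sokolov and Blumen \cite{msb} and, for two different diffusion constants, by Mai, Sokolov, Kuzovkov and Blumen \cite{mskb}; see \cite{panja} for a review. As Comets, Quastel and Ram\'\i rez recall in \cite{cqr}, the simulations of \cite{mskb} indicated that with exclusion the speed depends on $D_X>0$ but not on $D_Y\ge0$. Theorem \ref{thm2} shows that for the model above this is not an exact law at any density. The agreement between the two extreme cases may explain why it is a good approximation.

Kumar and Tripathy \cite{kt} study the same model with a finite reaction rate. Following the flat density profile obtained in \cite{mskb}, they close their equations by assuming that the site behind the leader is occupied with probability $\rho$. Warren, Somfai and Sander \cite{wss} derive a low density formula for the speed in a related model. In our model that site is occupied for a fraction $(1-\rho)r_t/(D_Xt)+o(1)$ of the time (see Subsection \ref{proof2}). So this closure is exact for $D_Y=0$ and in the limit $D_Y\to\infty$, and Theorem \ref{thm2} finds its leading error.

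Rigorous work has concentrated on the existence of a speed and on fluctuations. For immobile $Y$ particles, a law of large numbers and a central limit theorem are proved in \cite{cqr} for independent walks, and by Jara, Moreno and Ram\'\i rez \cite{jmr} for a variant with exclusion. For independent walks with $D_X=D_Y$, Kesten and Sidoravicius \cite{ks1,ks2} proved a shape theorem, and B\'erard and Ram\'\i rez \cite{br} proved a central limit theorem in one dimension. For independent walks with unequal rates, Dauvergne and Sly \cite{ds} established linear growth. None of these results describes how the speed varies with $D_Y$.

The main obstacle is that for unequal rates there is no known monotone or sub-additive structure. Moreover, the effect we are looking for is small, and it must be extracted uniformly in time. When $K$ is large, the $Y$ particles are depleted over a distance of order $K$ and reach the leader at nearly Poissonian times. With exactly Poissonian arrivals, the $X$ particles have a product invariant measure, and this gives the value $\rho/(1-\rho)$. The correction comes from a feedback: a step of the leader raises the arrival rate a time $\tau$ later by an amount proportional to $(K\tau)^{-1/2}$. This delivers extra particles when the leader is isolated, which is when they are most useful. The last statement is made precise by a submodularity property of the exclusion process.

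Several of our tools are borrowed. The passage from exclusion to a zero range process is classical, and is used for reaction fronts in \cite{jmr}. Comparing exclusion with independent walks through the difference of their generators is also classical \cite[Chapter VIII]{lig}. Our concentration estimates rest on the negative dependence theory of Borcea, Br\"and\'en and Liggett \cite{bbl}. Our control of the density from scale to scale is in the spirit of \cite{ks1}.

Section 2 introduces the processes used in the proof. In Section 3 we define $\kappa$ and prove that it is positive. In Section 4 we prove Theorem \ref{thm1} and deduce Theorem \ref{thm2} from two propositions. Section 5 proves the first of them and shows that the $Y$ particles stay close to a traveling wave. The second, which computes the correction, is proved in Section 6. The letters $c$ and $C$ denote positive constants that depend at most on $\rho$ and may change from line to line.

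\section{Setup and preliminary definitions}

By a change of time we take $D_X=1$ and $D_Y=K$. Except in the proof of Theorem \ref{thm1}, $K$ is large. Put
$$\ep=K^{-1/2},\qquad v=\frac{\rho}{1-\rho},\qquad \lambda=\rho v,\qquad\text{so that}\quad \rho+\lambda=v .$$
A quantity is {\it negligible} if it is $O(K^{-p})$ for every $p$. An event is {\it overwhelming} if its complement has negligible probability. By Markov's inequality, the conditional probability of such a complement is itself negligible on an overwhelming event. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le B\log^CK$. For random quantities this is required on an overwhelming event.

Let $\cF_t$ be the filtration generated by the initial state and the clocks. Write $r(s,t]=r_t-r_s$, and let $N(s,t]$ be the number of conversions during $(s,t]$. Let $R(s,t]$ be the number of right jumps minus the number of left jumps made by the leader. Then $r(s,t]=R(s,t]+N(s,t]$, and
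\begin{equation}\label{mart}
R(0,t]-\int_0^t\xi_1(s)\,ds
\end{equation}
is a martingale with jumps $\pm1$ at rate at most $2$. The attempted jumps of the leader form a simple symmetric random walk $M_t$. Only left jumps can be blocked, so
\begin{equation}\label{walk}
r(s,t]\ge R(s,t]\ge M_t-M_s .
\end{equation}

\subsection{Labeled process}
We move the $Y$ particles by stirring: the contents of each bond of $\mathbb Z$ are exchanged at rate $K$, independently of the clocks of the $X$ particles. Each initial $Y$ particle carries a label which follows the stirring forever, whether or not the particle is converted. We call these labels {\it free particles}. The $Y$ particles at time $t$ are exactly the free particles that have stayed strictly to the right of $r_s+1$ for all $s\le t$.

A {\it barrier} is a deterministic piecewise continuous function $\beta$ on a time interval. It {\it kills} a free particle at the first time $s$ in this interval at which the particle's position is at most $\beta(s)$. The other free particles are its {\it survivors}.

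\begin{lemma}\label{sr}
Start from a finite deterministic set of free particles and fix a barrier. Let $Z$ be either the number of survivors in a given set at a given time, or the number of particles killed in a given time interval. Then
$$\PP[|Z-\E Z|\ge y]\le2e^{-y^2/(2\E Z+y)},\qquad \PP[Z=0]\le e^{-\E Z}.$$
The events that two distinct sites hold survivors at a given time are negatively correlated.
\end{lemma}

\begin{proof}
We use the following facts from \cite{bbl}; see also \cite{lig2}. Deterministic configurations are strongly Rayleigh. Symmetric exclusion, permutations of sites and weak limits preserve this property. Under a strongly Rayleigh law, distinct sites are negatively correlated, and the number of particles in a set is distributed as a sum of independent Bernoulli variables.

Killing at a fixed time amounts to exchanging the sites behind the barrier with new, empty auxiliary sites. Chernoff's bounds therefore give the lemma when the barrier acts at finitely many times. The general case follows by approximation.
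\end{proof}

\subsection{Auxiliary process}
The {\it auxiliary process} contains only $X$ particles, which perform exclusion at rate $1$. At prescribed times there is an {\it injection}: a particle is added just to the right of the leader, so that $\xi\to1\xi$. Put $Jf(\xi)=f(1\xi)-f(\xi)$. If injections occur at the times of a Poisson process of rate $\Lambda$, the generator is
$$\mathcal A_\Lambda f=\sum_j[f(\xi^{j,j+1})-f]+[f(0\xi)-f]+(1-\xi_1)[f(\theta\xi)-f]+\Lambda Jf .$$
Let $\nu_p$ be the product Bernoulli measure of density $p$. Then
\begin{equation}\label{prepend}
\nu_p(f(0\,\cdot))=\nu_p(f)-\frac p{1-p}\,\nu_p(Jf).
\end{equation}
The four terms of $\mathcal A_\Lambda f$ thus have means $0$, $-\frac p{1-p}\nu_p(Jf)$, $p\,\nu_p(Jf)$ and $\Lambda\nu_p(Jf)$. Hence $\nu_p$ is invariant when $\Lambda=p^2/(1-p)$, that is, when
$$p=\Phi(\Lambda):=\tfrac12\big(\sqrt{\Lambda^2+4\Lambda}-\Lambda\big).$$
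The function $\Phi$ is increasing and $\Phi''<0$. Furthermore,
\begin{equation}\label{phi}
\Phi(\lambda)=\rho,\qquad \rho\,(1+\Phi'(\lambda))=\frac1{2-\rho}<1 .
\end{equation}
We write $\nu=\nu_\rho$, and $P_t$ for the semigroup of $\mathcal A_\lambda$.

\subsection{Reference process}
In the {\it reference process} the $Y$ particles are independent walks on $\{1,2,\dots\}$, which jump right at rate $K$ and left at rate $K+v$. A particle that hits $0$ is removed. The sequence $\xi$ evolves as the auxiliary process with injections at these hitting times, and has no influence on the walks.

Let $q=K/(K+v)$, and let $\omega_u$ be such a walk on $\mathbb Z$ started at $0$. The kernel of the walk removed at $0$ and the density of its hitting time are
$$p_u(x,y)=\PP[\omega_u=y-x]-q^y\,\PP[\omega_u=-y-x],\qquad f_u(x)=(K+v)p_u(x,1).$$
Set $f_u(x)=0$ for $x\le0$. We write $\nabla$ and $\nabla^-$ for the forward and backward differences in $x$.

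By Fourier inversion, the $j$-th differences of the law of $\omega_u$ are $O((Ku)^{-(j+1)/2})$. Hence, for $1\le u\le K$, $x\ge0$, $j\le2$ and $k\le1$,
\begin{equation}\label{kernel}
|\nabla^j\partial_u^kp_u(x,y)|\le \frac{Cy}{(Ku)^{1+j/2}u^{k}},\qquad
|\nabla^j\partial_u^kf_u(x)|\le \frac{C}{(Ku)^{j/2}u^{1+k}}.
\end{equation}
These quantities are negligible, and summably so, for $x>y+\sqrt{Ku}\log K$ (with $y=1$ in the case of $f_u$).

The {\it traveling wave} is the profile
$$m_x=\rho(1-q^x)\le \lambda x/K .$$
It is stationary for $p_u$, and $(K+v)m_1=\lambda$. Suppose the walks start from independent Poisson numbers with means $m_x$. Then the hitting times up to time $u$ form a Poisson process of rate $\lambda$. They are independent of the configuration at time $u$, which has the initial law.

The hitting rate at time $u$ from a configuration $\zeta$ is
$$\Lambda_u(\zeta)=\sum_x\zeta_xf_u(x),\qquad\text{and}\qquad \Lambda_u(m)=\lambda .$$
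We shall use Le Cam's inequality in the following form. If independent random sets have at most one point each, and are nonempty with probabilities $a_i$, then their union is within $\sum a_i^2$ in total variation of the Poisson process with the same intensity.

\subsection{Good configurations}
Let $S\ge1$, and consider intervals of $\lceil S^{1/3}\rceil$ sites. A configuration with front $r$ is {\it $S$-sparse} if the density of $Y$ particles is at most $\rho+S^{-1/10}$ in each such interval contained in $[r,r+S^2]$. It is {\it $S$-good} if, in addition, the density is at least $\rho-S^{-1/10}$ in each such interval contained in $[r+\sqrt{KS},r+S^2]$. No condition is put on the $X$ particles.

\section{The structure of the auxiliary process}

Let $g_k$ be the number of empty sites between the $k$-th and the $(k+1)$-th $X$ particle, counted from the right. The gaps $g=(g_1,g_2,\dots)$ evolve as a zero range process. Each nonempty gap sends a hole to each side at rate $1$, and holes enter $g_1$ at rate $1$. An injection replaces $g$ by $(0,g_1,g_2,\dots)$. Using the same clocks for two copies, we see that $P_t$ preserves the class of functions that are increasing in the gaps.

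\begin{lemma}\label{forget}
Consider two copies of the auxiliary process with arbitrary initial states and the same $n$ injection times in $[0,t]$, where $t\ge1$. They can be coupled so that at time $t$ their first $\lfloor n/2\rfloor$ coordinates agree, except with probability $Ct\exp(-c\min\{n,n^2/t\})$.
\end{lemma}

\begin{proof}
Give the number $0$ to the initial leader and the numbers $1,\dots,n$ to the injected particles. Use the same clocks for these particles in both copies. The gaps between them feel the initial state only through the success of the left jumps of particle $0$. So in both copies they lie between the gap process in which these jumps always fail and the one in which they always succeed.

The difference of these two processes consists of second class holes, created at rate $1$ next to particle $0$. Until it disappears, each of them moves from gap to gap as a martingale with unit jumps at rate at most $2$. The probability that one of them passes $n/2$ particles by time $t$ satisfies the stated bound. Finally, $g_1,\dots,g_k$ determine $\xi_1,\dots,\xi_k$.
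\end{proof}

For $s>s'\ge0$ define
$$h(s,s')=h(s',s)=\nu\big(JP_{s-s'}JP_{s'}\xi_1\big).$$
This is the mixed effect on the mean of $\xi_1$, in the stationary process, of two extra injections made $s$ and $s'$ time units earlier. By Lemma \ref{forget}, $|JP_s\xi_1|\le Ce^{-cs}$ and
\begin{equation}\label{hdecay}
|h(s,s')|\le Ce^{-c\max\{s,s'\}} .
\end{equation}
We can therefore define
$$G=\int_0^\infty JP_s\xi_1\,ds,\qquad H(\tau)=\nu(JP_\tau G)=\int_0^\infty h(s+\tau,s)\,ds .$$
By (\ref{mart}), $G(\xi)$ is the mean gain in $R$ produced by an extra injection in the state $\xi$. The constant of Theorem \ref{thm2} is
\begin{equation}\label{kappa}
\kappa=\frac{\rho^3(2-\rho)}{(1-\rho)^3}\,I,\qquad I=-\int_0^\infty\frac{H(\tau)}{\sqrt{\pi\tau}}\,d\tau .
\end{equation}

\begin{proposition}\label{sign}
We have $H\le0$ and $\int_0^\infty H(\tau)\,d\tau=\Phi''(\lambda)/2<0$. In particular $0<\kappa<\infty$.
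\end{proposition}

The sign of $H$ comes from the next lemma.

\begin{lemma}\label{submod}
The function $G$ is increasing in the gaps.
\end{lemma}

\begin{proof}
We work with finite nonempty sets $A\subset\mathbb Z$ of particle positions, and write $V(B,a,c)$ for $V(B\cup\{a,c\})$, and so on. Let $\mathcal S$ be the class of functions $V$ such that $V(A)-\max A$ is bounded and, whenever $a<b$ and $c<d$ are distinct sites outside $B$,
\begin{align}
V(B,b)-V(B,a)&\ge0,\label{mono}\\
V(B,b,c)-V(B,a,c)&\ge V(B,b,d)-V(B,a,d).\label{sub}
\end{align}
The function $\max A$ belongs to $\mathcal S$.

The exclusion semigroup preserves $\mathcal S$. To see this, let each bond ring at rate $2$ and exchange its contents according to a fair coin. Follow the labels of $B$ and of $a,b,c,d$. The difference of the two sides of (\ref{sub}) changes sign when $a$ and $b$, or $c$ and $d$, are exchanged. On the event that a bond joining the two labels of one of these pairs rings, reversing the coin at the first such ring shows that this difference has mean zero. On the complementary event both pairs keep their order, and (\ref{sub}) applies. The same argument works for (\ref{mono}).

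Injection also preserves $\mathcal S$. Let $V\in\mathcal S$ and $\tilde V(A)=V(A,\max A+1)$. Property (\ref{mono}) for $\tilde V$ follows by moving first the injected particle and then the other one. Property (\ref{sub}) is symmetric in the two pairs, so we may assume $b<d$. Let $k_1\le k_2\le k_3$ be the injection sites for $B\cup\{a,c\}$, $B\cup\{b,c\}$ and $B\cup\{d\}$. Using (\ref{mono}) once and (\ref{sub}) twice,
\begin{align*}
\tilde V(B,b,c)-\tilde V(B,a,c)&=V(B,b,c,k_2)-V(B,a,c,k_1)\\
&\ge V(B,b,c,k_2)-V(B,a,c,k_2)\\
&\ge V(B,b,c,k_3)-V(B,a,c,k_3)\\
&\ge V(B,b,d,k_3)-V(B,a,d,k_3)\\
&=\tilde V(B,b,d)-\tilde V(B,a,d).
\end{align*}

Let $V_t(A)$ be the mean position of the leader at time $t$, starting from $A$. Conditioning on the injection times, we find that $V_t\in\mathcal S$. If $A$ has leader $r$ and is described by $\xi$, then
$$V_t(A)=r+\lambda t+\int_0^tP_s\xi_1(\xi)\,ds .$$
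By the Feller property, $V_t(A,a)\to V_t(A)$ as $a\to-\infty$. Taking $b=r+1$ and $a\to-\infty$ in (\ref{sub}), we see that
$$\int_0^tJP_s\xi_1(\xi)\,ds=V_t(A,r+1)-V_t(A)-1$$
does not increase when a particle of $A$ is moved to the right within $(-\infty,r)$. It is therefore increasing in the gaps. By continuity this extends to infinite configurations. Now let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
Under $\nu$ the gaps are i.i.d., and $P_\tau G$ is increasing in them. Hence
$$H(\tau)=\E\big[P_\tau G(0,g_2,g_3,\dots)-P_\tau G(g_1,g_2,g_3,\dots)\big]\le0 .$$
Let $\varphi_L(\Lambda)$ be the mean of $\xi_1(L)$ for the auxiliary process of rate $\Lambda$ started from $\nu$. We use the perturbation formula for Poisson processes \cite[Chapter 19]{lp}: the $k$-th derivative of $\varphi_L$ is the integral over $[0,L]^k$ of the mean $k$-fold difference obtained by adding injections. So $|\varphi_L^{(k)}|\le(2L)^k$ and $\varphi_L''(\lambda)=\iint_{[0,L]^2}h$.

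By Lemma \ref{forget}, $|\varphi_L-\Phi|\le Ce^{-cL}$ near $\lambda$. Together with the bound on the third derivative, this gives
\begin{equation}\label{phiL}
|\varphi_L^{(k)}(\lambda)-\Phi^{(k)}(\lambda)|\le Ce^{-cL},\qquad k=0,1,2 .
\end{equation}
Letting $L\to\infty$, we get $\Phi''(\lambda)=\iint h=2\int H$.
\end{proof}

\section{Limit theorems}

Let $\bar r_t=\max_{s\le t}r_s$. By (\ref{walk}), $\bar r_t-r_t=o(t)$ almost surely.

\subsection{Immobile $Y$ particles}
We prove Theorem \ref{thm1}. When $K=0$, site $\bar r_t+1$ is empty, and the sites beyond it have not been examined. Let $\chi_j$, $j\ge1$, be the occupation of $\bar r_t+1-j$. Then $\chi$ is a Markov process. Neighboring terms are exchanged at rate $1$. In addition, at rate $\chi_1$ the sequence is replaced by $1^{n+1}0\,\theta\chi$, where $n\ge0$ is chosen with probability $\rho^n(1-\rho)$.

This replacement preserves the law $\nu(\,\cdot\,|\chi_1=1)$, so its generator, which is bounded, leaves $\nu$ invariant. So does the generator of the exchanges. For an invariant function in $L^2(\nu)$, both nonnegative Dirichlet forms must vanish. Such a function is exchangeable, and hence constant by the Hewitt--Savage law. Thus $\nu$ is invariant and ergodic.

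The initial law of $\chi$ is $\nu(\,\cdot\,|\chi_1=1)$, which is absolutely continuous with respect to $\nu$. The process $\bar r_t-(1-\rho)^{-1}\int_0^t\chi_1\,ds$ is a martingale with variance $O(t)$. The ergodic theorem gives $\bar r_t/t\to\rho/(1-\rho)$ almost surely. \qed

\subsection{Fast $Y$ particles}\label{proof2}
Theorem \ref{thm2} rests on two propositions. In both, $C_1\ge200$ is a large constant, chosen in Subsection \ref{propagation}.

\begin{proposition}\label{scale}
Let $K$ be large and $S\ge K^{C_1}$.
\begin{itemize}
\item[a)] Start from an $S$-sparse configuration. With probability at least $1-e^{-S^{1/10}}$, the following hold. The configuration at time $S/2$ is $S/2$-sparse. Both $\bar r_S-r_0$ and $N(0,S]$ are at most $CKS$. No particle initially beyond $r_0+S^2$ reaches $r_0+S^2/2$ by time $S$.
\item[b)] Start from an $S$-good configuration. With probability at least $1-\exp(-c(\log K+\log\log S)^2)$, the configuration at time $S/2$ is $S/2$-good.
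\end{itemize}
\end{proposition}

The next observable is chosen so that, to first order, its mean is insensitive to a change in the rate of injection:
$$\Theta_t=\xi_1(t)-\rho-\Phi'(\lambda)\big(N(t-1,t]-\lambda\big).$$

\begin{proposition}\label{main}
Let $K^{C_1}\le S<2K^{C_1}$. Start from an $S$-good configuration with no particles beyond $r_0+S^2$. Then, uniformly in $S$ and in the configuration,
$$\E\,\Theta_S=(\lambda vI+o(1))\,\ep\qquad\text{as }K\to\infty .$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Chernoff's bound, for large $S$ the initial configuration is $S$-good with probability at least $1-e^{-S^{1/10}}$. By Proposition \ref{scale}(a) and the Borel--Cantelli lemma, $\bar r_t=O(t)$ almost surely. Also, for large $t$, the free particles that start in $[0,t^2]$ move less than $t^{2/3}$ up to time $t$, and the others are not converted. The law of large numbers for the initial configuration gives $N(0,t]=\rho r_t+o(t)$, and so $R(0,t]=(1-\rho)r_t+o(t)$. By (\ref{mart}) and (\ref{phi}),
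\begin{equation}\label{cons}
\int_{\sqrt t}^t\Theta_s\,ds=\frac{1-\rho}{2-\rho}\,(r_t-vt)+o(t)\qquad\text{a.s.}
\end{equation}

Next we extend Proposition \ref{main} to all $S\ge K^{C_1}$. Apply Proposition \ref{scale} successively at the scales $S,S/2,S/4,\dots$, that is, at the times $0,S/2,3S/4,\dots$. From an $S$-sparse configuration we get
\begin{equation}\label{tail}
\PP[N(S-1,S]>y]\le Ce^{-y^c},\qquad 4K^{2C_1}\le y\le S^2 .
\end{equation}
Let $\Theta^S_t$ be $\Theta_t$ with $N(t-1,t]$ truncated at $S^2$. By (\ref{tail}), $\E(\Theta_S^S)^2\le K^C$. Let $S_0=2^{-k}S\in[K^{C_1},2K^{C_1})$. From an $S$-good configuration, it is overwhelming, uniformly in $S$, that the configuration at time $S-S_0$ is $S_0$-good and that the particles then more than $S_0^2$ ahead of the front play no role. Hence, uniformly over all $S\ge K^{C_1}$ and all $S$-good configurations,
\begin{equation}\label{allS}
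\E\,\Theta_S^S=(\lambda vI+o(1))\,\ep .
\end{equation}

Now fix $K$ and let $t$ be large. For $s\in[\sqrt t,t]$ choose $S(s)=2^{-k}s\in[t^{1/100},2t^{1/100})$, and put
$$Z_s=\Theta_s^{S(s)},\qquad \bar Z_s=\E[Z_s\,|\,\cF_{s-S(s)}].$$
Iterate Proposition \ref{scale} from the scale $s$. The configuration at time $s-S(s)$ is $S(s)$-sparse except with probability $e^{-t^c}$. It is $S(s)$-good except on an event $B_s$ of probability at most $\exp(-c(\log\log t)^2)$. We obtain three estimates.
\begin{itemize}
\item By (\ref{tail}) applied at integer times, $Z_s=\Theta_s$ for all $s\in[\sqrt t,t]$, except with probability $Cte^{-t^c}$.
\item The variables $Z_s-\bar Z_s$ are bounded by $Ct^{1/50}$ and are uncorrelated at distances above $2t^{1/100}$. So $t^{-1}\int_{\sqrt t}^t(Z_s-\bar Z_s)\,ds$ has second moment at most $Ct^{-1/2}$.
\item The mean of $t^{-1}\int_{\sqrt t}^t(1+|\bar Z_s|)1_{B_s}\,ds$ is at most $K^C\exp(-c(\log\log t)^2)$.
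\end{itemize}
All three bounds are summable along $t=\gamma^k$, for any $\gamma>1$. Outside $B_s$, the value of $\bar Z_s$ is given by (\ref{allS}). So along such a sequence, almost surely, all limit points of $t^{-1}\int_{\sqrt t}^t\Theta_s\,ds$ are $(\lambda vI+o(1))\ep$, where the $o(1)$ depends only on $K$.

By (\ref{cons}), the limit points of $r_t/t$ along this sequence are $v+(\kappa+o(1))\ep$, since $\kappa=\lambda vI(2-\rho)/(1-\rho)$. Finally let $\gamma\downarrow1$, using that $\bar r_t$ is increasing.
\end{proof}

\section{Bounds on the front and on the $Y$ particles}

Throughout this section and the next, $r_0=0$.

\subsection{Propagation of good configurations}\label{propagation}
We first show that regular conversions force the front to advance.

\begin{lemma}\label{progress}
Let $1\le\tau\le S$, with $S$ large. Outside an event of probability $e^{-c\log^2S}$, the following holds for all $s<t\le S$. If every interval $(k\tau,(k+1)\tau]\subset(s,t]$ contains a conversion, then
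$$r(s,t]\ge c\,\frac{t-s}{\sqrt\tau}-C\sqrt\tau\log^2S .$$
\end{lemma}

\begin{proof}
The first gap increases at rate at most $2$, decreases at rate $2$ when it is positive, and is set to $0$ by each conversion. After a conversion it is therefore dominated by a reflected symmetric walk started at $0$. With conditional probability at least $c$, the integral of $\xi_1$ over the next $\tau$ time units is then at least $c\sqrt\tau$.

Group the intervals in consecutive pairs, and apply this to the first conversion in the first interval of each pair. The probability that $j$ consecutive pairs all contain conversions, while the integral of $\xi_1$ over them is below $c'j\sqrt\tau$, is at most $e^{-cj}$. The martingale (\ref{mart}) loses more than half of this amount with probability at most $e^{-cj}$. Take a union bound over all such stretches with $j\ge\log^2S$. On shorter stretches, and on the end pieces, use (\ref{walk}).
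\end{proof}

\begin{proof}[Proof of Proposition \ref{scale}(a)]
Except with probability $e^{-cS}$, three things hold up to time $S$. No particle from beyond $S^2$ reaches $S^2/2$. The other free particles move at most $5KS$. The leader attempts at most $2S$ jumps in each direction.

As long as the front is below $S^2/3$, sparseness gives $N(0,t]\le\frac{1+\rho}2(\bar r_t+6KS)$. Since $\bar r_t\le2S+N(0,t]$, both quantities stay below $CKS$. From now on we delete the particles that start beyond $S^2$.

The transition kernel of a free particle at time $t$ has total variation $O((Kt)^{-1/2})$ as a function of the starting point. Group the starting points into intervals of length $\lceil S^{1/3}\rceil$. For $t\in[S/4,S]$, the probability $\rho_t(x)$ that $x$ holds a free particle then satisfies
\begin{equation}\label{up}
\rho_t(x)\le\rho+S^{-1/10}+CS^{-1/6}.
\end{equation}
If the initial configuration is $S$-good, we also have
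\begin{equation}\label{low}
\rho_t(x)\ge\rho-S^{-1/10}-CS^{-1/6}\quad\text{for }2\sqrt{KS}\log S\le x\le S^2/2 .
\end{equation}
The tolerance at scale $S/2$ exceeds these errors by $cS^{-1/10}$. By Lemma \ref{sr}, an interval at that scale is too full with probability at most $2\exp(-cS^{2/15})$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scale}(b)]
Let $n=\lceil K^3\log^{10}S\rceil$, $\tau=S/n$ and $B=\log n$. Except with probability $e^{-cB^2}$,
$$|M_t-M_s|\le B\sqrt{t-s+\tau}\qquad\text{for all }s<t\le S,$$
and during $[0,S]$
\begin{equation}\label{disp}
\text{no free particle moves more than }(1+\sqrt{Ku})\log^2S\text{ in any time }u .
\end{equation}

We show that every interval $(t,t+\tau]\subset[S/4,S]$ with $t\in\tau\mathbb Z$ contains a conversion. For an integer $y\in[-2B\sqrt S,CKS]$, consider the barrier
$$\beta(s)=y+1+B\sqrt{t-s+\tau}\quad(0\le s\le t),\qquad \beta(s)=y-2B\sqrt\tau\quad(t<s\le t+\tau).$$
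Suppose that $r_t=y$. By (\ref{walk}), a free particle killed by $\beta$ during $(t,t+\tau]$ is a $Y$ particle at time $t$ and is converted by time $t+\tau$.

Let $Q=10(B+\sqrt K)$. At least $c\sqrt S$ particles start in $y+[Q\sqrt S,2Q\sqrt S]$. Such a particle is killed during $(t,t+\tau]$ if it behaves as follows.
\begin{itemize}
\item At time $t-\sigma$ it lies in $y+[Q\sqrt\sigma,2Q\sqrt\sigma]$, for $\sigma=t/2,t/4,\dots$ down to the value in $[\tau,2\tau)$.
\item At time $t$ it lies in $y+[Q\sqrt\tau,2Q\sqrt\tau]$.
\item During the stage that begins at time $t-\sigma$, including $\sigma=t$, it stays above $y+Q\sqrt\sigma/4$.
\item At time $t+\tau$ it lies below $y-2B\sqrt\tau$.
\end{itemize}
There are $O(\log n)$ stages. By the Gaussian lower bound for the walk, each has conditional probability at least $\exp(-CQ^2/K)$. The total probability is thus at least
$$\exp\big(-C\log n-CK^{-1}\log^3n\big)\ge S^{-1/4},$$
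if $C_1$, and then $K$, is large enough. By Lemma \ref{sr}, no particle is killed with probability at most $\exp(-cS^{1/4})$. A union bound over $t$ and $y$ proves the claim.

Apply Lemma \ref{progress} after time $S/4$ and (\ref{walk}) before it. We get
\begin{equation}\label{first}
r_t-r_{t-u}\ge c\,u/\sqrt\tau-C\sqrt\tau\log^2S,\qquad t\in[S/3,S],\ 0\le u\le t .
\end{equation}
In particular $r_t\ge2\sqrt{KS}\log S$ at these times. For every $u$ we also have
$$(1+\sqrt{Ku})\log^2S-c\,u/\sqrt\tau+C\sqrt\tau\log^2S\le CK\sqrt\tau\log^4S\le\sqrt S .$$
So by (\ref{disp}), every free particle at least $\sqrt{KS/2}$ ahead of the front at time $S/2$ is still of type $Y$. The conclusion follows from (\ref{low}), Lemma \ref{sr} and part (a).
\end{proof}

\subsection{Bounds from straight barriers}
For the rest of the paper we assume the hypotheses of Proposition \ref{main}. The time $S$, the number of $Y$ particles and their total jump rate are now bounded by a power of $K$. We may therefore take union bounds over integer parameters, discard complements of overwhelming events in expectations, and pass from fixed times to jump times.

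Put $S_1=\ep S$. By (\ref{disp}) and (\ref{first}), it is overwhelming that for all $t\in[S/3,S]$,
\begin{equation}\label{fresh}
\text{no free particle beyond $r_t+1$ at time $t$ was converted before $t-S_1$.}
\end{equation}
So when we compare the front with a barrier, it is enough to look back for a time $S_1$. If the barrier is behind $r_s+1$ during that time, its survivors include the $Y$ particles. If it is ahead, its survivors are $Y$ particles.

We say that an estimate holds {\it at late times} if it is overwhelming for times in $[t_1,S]$, for some $t_1\le S/3+S_1\log^CK$. Each use of a barrier increases $t_1$ by at most $2S_1$. There will be $O_\prec(1)$ uses, so every time in $[S/2,S]$ is late.

\begin{lemma}\label{lines}
Let $1/S\le b\le C$ and $t\in[S/3+S_1,S]$. Let $y,d$ and $x\ge1$ be integers of size at most $CKS$. Consider the barrier $\beta(s)=y+b(s-t)$ on $[t-S_1,t]$, continued for $s>t$ by $y+d+b(s-t)$. The lower bounds below assume $\beta(t-S_1)\ge2\sqrt{KS}\log S$, which holds if the barrier is then ahead of the front.
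\begin{itemize}
\item[a)] The probability that $y+x$ holds a survivor at time $t$ is at least $c\min\{1,bx/K\}$. If $b\ge1/K$, it equals $\rho(1-e^{-bx/K})+O(1/K)$.
\item[b)] If $b\ge1/K$ and $u\le S$, the mean number of particles killed during $(t,t+u]$ lies between $(\rho-K^{-9})(bu-d^--C)$ and $(\rho+K^{-9})(bu+d^++C)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{up}) and (\ref{low}), the relevant sites are occupied at time $t-S_1$ with probability $\rho+O(K^{-10})$, independently of the later stirring. In this proof $\omega$ is a symmetric walk with rate $K$ in each direction, started at $0$.

For (a), trace the label at $y+x$ backward in time. It survives if $x+\omega_u+bu>0$ for all $u\le S_1$. Let $\vartheta>0$ solve $2K(\cosh\vartheta-1)=b\vartheta$, so that $\vartheta=(b/K)(1+O(K^{-2}))$. Then $e^{-\vartheta(\omega_u+bu)}$ is a martingale, and the probability that the condition ever fails lies between $e^{-\vartheta(x+1)}$ and $e^{-\vartheta x}$. For $b\ge1/K$, a failure after time $S_1$ has negligible probability.

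For (b), put $t_0=t-S_1$. The label at $x$ at time $t_0$ is killed by time $s$ with probability
$$\PP\Big[x\le\max_{t_0\le s'\le s}\big(\beta(s')-\omega_{s'-t_0}\big)\Big].$$
Summing over $x$, the mean number of labels killed during $(t,t+u]$ is, up to $O(1)$, the increment of the mean of this maximum. For $d=0$ and $s\ge t$, time reversal shows that the mean is $\beta(s)+\E\sup_{u'\le s-t_0}(\omega_{u'}-bu')$. The last term is constant up to a negligible error. A displacement $d$ changes the maximum by an amount between $-d^-$ and $d^+$.
\end{proof}

The next lemma replaces the missing monotonicity. It turns a linear relation between $r$ and $N$ into a bound on the speed. {\it Grid times} are the times $S-k$, $k=0,1,2,\dots$.

\begin{lemma}\label{principle}
Let $A_0,A_1>0$ and $\alpha=\rho A_1<1$, with $(1-\alpha)^{-1}\prec1$. Suppose that $b_0=A_0/(1-\alpha)$ lies in $[c,C]$, and let $1/K\le\delta\le b_0/2$ and $w_0\ge0$. If
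$$r(s,t]\le A_0(t-s)+A_1N(s,t]+w_0$$
for all late grid times $s<t$, then for all late $s<t$
$$r(s,t]\le(b_0+\delta)(t-s)+O_\prec(w_0+1/\delta).$$
Likewise, $r(s,t]\ge A_0(t-s)+A_1N(s,t]-w_0$ implies
$$r(s,t]\ge(b_0-\delta)(t-s)-O_\prec(w_0+1/\delta).$$
\end{lemma}

\begin{proof}
Let $b=b_0+\delta$, and suppose that $r(s,t]\le b(t-s)+w$ for all late $s<t$. This is true with $w=CKS$. Take grid times $s<t$ with $r(s,t]=bu+w'$, where $u=t-s$ and $0\le w'\le w$.

Before time $s$ the front is to the right of the line $r_s+b(\,\cdot-s)-(w-w')$, by the assumed bound on intervals ending at $t$. After time $s$ it is to the left of the line $r_s+b(\,\cdot-s)+w$. So each particle converted during $(s,t]$ is killed in that interval by a barrier as in Lemma \ref{lines}, with $d=2w-w'+O(1)$. Put $\delta'=c(1-\alpha)\delta$. Lemmas \ref{sr} and \ref{lines}(b), with a union bound over the barriers, give
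$$N(s,t]\le(1+\delta')\rho\,(bu+2w-w')+O_\prec(1/\delta').$$
Insert this in the hypothesis. The terms proportional to $u$ can be dropped, since $(1-\alpha)b-A_0=(1-\alpha)\delta\ge\delta'\alpha b$. With $\alpha'=(1+\alpha)/2$ we get $w'\le\alpha'(2w-w')+O_\prec(w_0+1/\delta)$, that is,
$$w'\le\frac{2\alpha'}{1+\alpha'}\,w+O_\prec(w_0+1/\delta).$$
By (\ref{walk}), passing from grid times to all times costs $O_\prec(1)$. So we may replace $w$ by the right hand side. The first claim follows after $O(\log K/(1-\alpha))$ iterations.

For the second claim take $b=b_0-\delta$, start from $w=CS$, and suppose that $r(s,t]=bu-w'$. The two lines change sides and $d=-(2w-w')+O(1)$. By (\ref{fresh}), every particle killed during $(s,t]$ is converted in that interval. Hence $N(s,t]\ge(1-\delta')\rho(bu-2w+w')-O_\prec(1/\delta')$, and the same recursion follows.
\end{proof}

\begin{lemma}\label{apriori}
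At late times, the total variation of the front over a unit of time is $\prec1$, and
\begin{gather}
\sum_{x\le y\le x+\sqrt K}\zeta_y\prec1+\ep x\quad(x\ge1),\label{count}\\
\Lambda_u(\zeta)\prec1\quad(1\le u\le K),\qquad \Lambda_u(\zeta)\ge\log^{-4}K\quad(\log^{10}K\le u\le K).\label{rate}
\end{gather}
\end{lemma}

\begin{proof}
We have $r(s,t]\le2(t-s)+N(s,t]+O_\prec(1)$. Lemma \ref{principle} gives $r(s,t]\le C(t-s)+O_\prec(1)$. Since the leader jumps $\prec1$ times per unit of time, the first claim follows. The $Y$ particles are then among the survivors of a line of slope $C$ that ends $O_\prec(1)$ behind the front. Lemmas \ref{sr} and \ref{lines}(a) give (\ref{count}), and (\ref{kernel}) gives $\Lambda_u\prec1$.

For the lower bound, suppose that at late times every interval $(k\tau,(k+1)\tau]$ contains a conversion, where $\tau\ge\log^4K$. We know this for $\tau=S/n$. Let $b=c/\sqrt\tau$ and $w=C\sqrt\tau\log^2S$. By Lemma \ref{progress}, before a late time $t$ the front stays behind the line of slope $b$ that ends at $r_t+w$. After time $t$ it stays ahead of $r_t-w$.

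Fix the value of $r_t$, and use these two curves as a barrier. By Lemma \ref{lines}(a), the mean number of survivors at time $t$ at a distance between $\sqrt{K\tau}$ and $2\sqrt{K\tau}$ from the line is at least $c\sqrt\tau$. Since $w\le\sqrt{K\tau}$, each is killed within time $\tau/2$ with probability at least $c$. By Lemma \ref{sr} and a union bound, our supposition holds for $\tau/2$.

After $O(\log K)$ steps we reach $\tau\le\log^4K$, and so $r(s,t]\ge(t-s)\log^{-3}K-\log^5K$. By Lemmas \ref{sr} and \ref{lines}(a), $\zeta$ then has at least $cu\log^{-3}K$ particles in $[\sqrt{Ku},2\sqrt{Ku}]$. On this interval $f_u\ge c/u$, by the local limit theorem and the hitting time identity $f_u(x)=(x/u)\PP[\omega_u=-x]$ for the reference walk.
\end{proof}

\subsection{Comparison with the reference process}
We regard a function of $\zeta$ as a symmetric function of the positions $x_i$ of the particles. Let $x_*$ be the smallest position, and let $\nabla_i$ and $\nabla_i^-$ act on $x_i$.

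The true dynamics differs from the reference dynamics in three ways. There is no drift. Neighboring particles cannot jump onto each other. Finally, when the front moves by $j$, all remaining particles are shifted by $-j$. The first two differences add to the reference generator the term
\begin{equation}\label{diff}
v\sum_i\nabla_i^-F-K\sum_{i,i':\,x_{i'}=x_i+1}\nabla_i\nabla^-_{i'}F .
\end{equation}

\begin{lemma}\label{short}
There is a constant $C_2$ with the following property. Let $\log^3K\le W\le K^{1/100}$ and $0\le u\le W$. Start both processes from a state $(\xi,\zeta)$ with at most $W^3$ particles of $\zeta$ in $[1,3W\sqrt K]$. Then the joint laws of $\xi(u)$ and of the conversion (or injection) times up to $u$ differ in total variation by at most
$$W^{C_2}(\ep+1/x_*).$$
If $u\ge1$, the restriction of $\zeta(u)$ to $[1,W\sqrt K]$ may be included in the observation.
\end{lemma}

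\begin{proof}
Delete the particles beyond $3W\sqrt K$. It is then overwhelming that the front moves at most $w=2W^3$ and that no deleted particle comes near the observed region. So the deletion has a negligible effect.

Fix an event of the observation. Let $F$ be its probability in the reference process, given the state and the record of injections at time $s$. The difference of the two probabilities is the expectation, in the true process, of the time integral of the difference of the generators applied to $F$.

Now $F$ is the mean of a bounded function of the independent outcomes of the walks, an outcome being a hitting time or a final position. Let $a=\sqrt{1+Ks}$ and $a'=\sqrt{1+K(u-s)}$. Run two walks from $x$ and $x\pm1$ independently until they meet. Looking at time $\min\{u-s,x^2/(K\log^2K)\}$, we see that their outcomes differ with probability $\prec d(x):=1/x+1/a'$. So a first difference of $F$ is $\prec d(x_i)$, and a mixed difference in two particles is $\prec d(x_i)d(x_{i'})$. By (\ref{gen}) and (\ref{diff}), the difference of the generators is
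\begin{equation}\label{gendiff}
\prec\ \zeta_1+\sum_x\zeta_xd(x)+K\zeta_1\sum_{x>1}\zeta_xd(x)+K\sum_x\zeta_x\zeta_{x+1}d(x)^2 .
\end{equation}

The $Y$ particles are among the survivors of the constant barrier placed $w$ sites behind the initial front. A particle at $x$ is at a distance $y\in[x,3wx]$ from this barrier. Let $n_s(y)$ be the density of survivors. The killed kernel is at most $C\min\{1/a,y/a^2\}$, and displacements above $a\log^2K$ are negligible. Distinguishing whether $x_*$ exceeds $2a\log^2K$, we get, up to negligible terms,
$$n_s(y)\le W^C\min\Big\{\frac1a,\frac{y}{a(a+x_*)}\Big\},\qquad\sum_y\frac{n_s(y)}y\le\frac{W^C}{a+x_*},\qquad \sum_y n_s(y)\le W^3 .$$
Here $x_*$ refers to the initial state. By the negative correlations in Lemma \ref{sr}, the mean of (\ref{gendiff}) is at most
$$W^C\Big(\frac1a+\frac1{a'}+\frac K{a(a+x_*)^2}+\frac K{a^2a'}+\frac K{aa'^2}\Big).$$
The third term has integral at most $2/x_*$. For $u\ge1$, the others have integral at most $C\ep\sqrt u\log K$. If final positions are not observed, we may take $d(x)=1/x$. The terms with $a'$ then disappear, and the bound holds for all $u$.
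\end{proof}

Apply the bound on the killed kernel over one unit of time, together with Lemma \ref{apriori}. At late times this gives $\PP[x_*(t+1)\le x\,|\,\cF_t]\prec x^2/K$, and so
\begin{equation}\label{nearest}
\E\big[(\ep+1/x_*(t+1))^2\,\big|\,\cF_t\big]\prec\ep^2 .
\end{equation}

Over longer times we use the fact that only the most recent injections matter. Fix $L=\log^{C_3}K$, with $C_3\ge20$ so large that (\ref{count}) implies the hypothesis of Lemma \ref{short} for $W\ge L$. Consider an observable
$$Z_t=\alpha_0+\alpha_1\xi_1(t)+\alpha_2N(t-1,t]$$
with bounded coefficients. Given a set $\cT$ of injection times in a window of length $L$, let $\Psi(\cT)$ be the mean of $Z$ at the end of the window, for the auxiliary process started from $\nu$ at its beginning. Adding a point to $\cT$ changes $\Psi$ by at most $C$. When $\cT$ is Poisson of rate $\Lambda$, the mean of $\Psi$ is
$$\psi(\Lambda)=\alpha_0+\alpha_1\varphi_L(\Lambda)+\alpha_2\Lambda .$$
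For $u\ge2L$, let $\tilde F_u(\zeta)$ be the mean of $\Psi(\cT)$ when $\cT$ is the set of hitting times in $(u-L,u]$ of the reference walks started from $\zeta$.

Suppose that $\zeta$ satisfies (\ref{count}) and (\ref{rate}), and that $2L\le u\le K$. Up to negligible errors, only the particles within $\sqrt{Ku}\log K$ matter, and there are $\prec u$ of them. We record three facts.
\begin{itemize}
\item[(i)] For any $\xi$, the mean of $Z_u$ in the reference process started from $(\xi,\zeta)$ equals $\tilde F_u(\zeta)$ up to a negligible error. Indeed, it is overwhelming that $\cT$ has at least $\frac12L\log^{-4}K$ points, and Lemma \ref{forget} applies.
\item[(ii)] By (\ref{kernel}) and Le Cam's inequality, $\cT$ is within $O_\prec(1/u)$ of a Poisson process of the constant rate $\Lambda_u(\zeta)$. Hence $\tilde F_u=\psi(\Lambda_u)+O_\prec(1/u)$.
\item[(iii)] By (\ref{kernel}), $\nabla_i\tilde F_u\prec\ep u^{-3/2}$, and $\nabla_i\nabla_{i'}\tilde F_u\prec\ep^2u^{-3}$ for $i\ne i'$.
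\end{itemize}

Fix a late target time, and write $u$ for the time that remains at time $s$. In the reference process, $\tilde F_u(\zeta(s))$ is a martingale. In the true process, the conditional mean of its increment is therefore that of
\begin{equation}\label{duhamel}
\sum_{\text{jumps of }r}\big[\tilde F_u(\zeta-\Delta r)-\tilde F_u(\zeta)\big]+v\int\sum_i\nabla_i^-\tilde F_u\,ds+O_\prec\Big(\int\ep u^{-3/2}\,ds\Big).
\end{equation}
Here $\zeta-j$ is the configuration shifted by $-j$, and a $Y$ particle that causes the jump is removed before the shift.

The last term bounds the exclusion term in (\ref{diff}), over intervals of length at least $1$. To see this, note that by (\ref{count}) there are $\prec u^{3/2}$ relevant pairs close enough to meet within a unit of time. Each pair is adjacent for a mean time $O(\ep)$. By (iii), the contribution per unit of time is $\prec K\cdot\ep u^{3/2}\cdot\ep^2u^{-3}=\ep u^{-3/2}$.

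\begin{lemma}\label{rough}
At late times $t$, for $1\le u\le2K^{1/3}$ with $t+u\le S$, and with $\Lambda=\Lambda_u(\zeta(t))$,
\begin{align*}
\E\big[R(t+u-1,t+u]\,\big|\,\cF_t\big]&=\Phi(\Lambda)+O_\prec(1/u),\\
\E\big[N(t+u-1,t+u]\,\big|\,\cF_t\big]&=\Lambda+O_\prec(1/u).
\end{align*}
\end{lemma}

\begin{proof}
For $u\le3L$ this follows from Lemma \ref{apriori}. Otherwise, consider $Z_{t+u}$. Over the last $2L$ time units we replace the true process by the reference process. By Lemma \ref{short}, (\ref{nearest}) and (i), this replaces $Z_{t+u}$ by $\tilde F_{2L}$ at a cost $\prec\ep$.

By (iii) and Lemma \ref{apriori}, when a time $u'$ remains the terms in (\ref{duhamel}) are $\prec\ep u'^{-1/2}$ per unit of time. Their total is $\prec\ep\sqrt u\le C/u$. So by (ii),
$$\E[Z_{t+u}\,|\,\cF_t]=\psi(\Lambda)+O_\prec(1/u).$$
By (\ref{rate}) and Lemma \ref{forget}, $\varphi_L(\Lambda)-\Phi(\Lambda)$ is negligible. For $R$, use (\ref{mart}) and $\partial_u\Lambda_u\prec1/u$.
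\end{proof}

\subsection{Bounds on the profile}
We can now show that the $Y$ particles follow the traveling wave. Put
$$\eta(u)=u^{-1/2}+K^{-1/12}u^{-1/4}.$$

\begin{lemma}\label{profile}
At late times, for $1\le u\le K$ and $x\le\sqrt{Ku}\log^2K$,
$$\sum_{y\le x}(\zeta_y-m_y)\prec u\,\eta(u),\qquad \Lambda_u(\zeta)-\lambda\prec\eta(u).$$
\end{lemma}

\begin{proof}
We first show that the lemma follows from the two bounds
\begin{equation}\label{cone}
\pm\big(r(s,t]-v(t-s)\big)\le O_\prec\big(\delta(t-s)+K^{1/3}/\delta\big),\qquad K^{-1/3}\le\delta\le K^{-1/12}.
\end{equation}
The upper bound gives $\zeta\le\zeta^+$, where $\zeta^+$ consists of the survivors of a line. By Lemma \ref{lines}(a), their density is $m_y+O_\prec((\delta y+K^{1/3}/\delta)/K)$. Take $\delta=K^{-1/12}u^{-1/4}$. Lemma \ref{sr} gives the first estimate of the lemma for $\zeta^+$. Summation by parts and (\ref{kernel}) give the second for $\zeta^+$, and so $\Lambda_u(\zeta)\le\lambda+O_\prec(\eta(u))$. In the same way, the lower bound in (\ref{cone}), for this one value of $\delta$, gives the lower estimates.

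It remains to prove (\ref{cone}). Let $u=\lceil K^{1/3}\rceil$, so that $\eta(u)$ and the corresponding $\delta$ are of order $K^{-1/6}$. For a grid time $k$, put $\Lambda^{(k)}=\Lambda_u(\zeta(k-u))$. Center the unit increments of $R$ and $N$ by their conditional means $u$ time units earlier. They then split into $u$ sequences of martingale differences, of size $\prec1$. Azuma's inequality (after truncation) and Lemma \ref{rough} give, for late grid times and $K^{-1/3}\le\delta\le1$,
\begin{equation}\label{azuma}
\Big|R(s,t]-\!\sum_{s<k\le t}\!\Phi(\Lambda^{(k)})\Big|+\Big|N(s,t]-\!\sum_{s<k\le t}\!\Lambda^{(k)}\Big|\prec\delta(t-s)+\frac{K^{1/3}}\delta .
\end{equation}
Suppose that $\Phi(\Lambda^{(k)})$ is bounded on one side by $\rho+\gamma(\Lambda^{(k)}-\lambda)+O_\prec(\delta)$. Then (\ref{azuma}) gives the corresponding hypothesis of Lemma \ref{principle}, with $A_1=1+\gamma$ and $A_0=\rho-\gamma\lambda+O_\prec(\delta)$. Note that $\rho-\gamma\lambda=v(1-\alpha)$. So the corresponding bound in (\ref{cone}) follows, provided that $\alpha=\rho(1+\gamma)\le1-\log^{-C}K$. We use this three times.

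First, $\Phi$ lies below its tangent at $\lambda$, for which $\alpha=1/(2-\rho)$. This proves the upper bound in (\ref{cone}), and hence $\Lambda^{(k)}\le\lambda+O_\prec(K^{-1/6})$.

Second, $\Lambda^{(k)}\ge\Lambda_0:=\log^{-4}K$ by (\ref{rate}). So up to $O_\prec(K^{-1/6})$, the value $\Phi(\Lambda^{(k)})$ lies above the chord of $\Phi$ between $\Lambda_0$ and $\lambda$. Since $\Phi(\Lambda_0)\sim\sqrt{\Lambda_0}$ and $\rho(1+\rho/\lambda)=1$, this chord has $\alpha\le1-c\log^{-2}K$. We get the lower bound in (\ref{cone}) for $\delta$ of order $K^{-1/6}$, and hence $\Lambda^{(k)}-\lambda\prec K^{-1/6}$.

Third, $\Phi(\Lambda^{(k)})$ is now within $O_\prec(K^{-1/3})$ of the tangent. This proves the lower bound in (\ref{cone}) for all $\delta$.
\end{proof}

\section{The first order correction}

In this section we prove Proposition \ref{main}. Let $U=\lceil K^a\rceil$, where the constant $a>0$ is so small that the fixed powers of $U$ appearing below are at most $K^{1/100}$. Define $\psi$ and $\tilde F_u$ with $Z=\Theta$. By (\ref{phiL}), $\psi(\lambda)$ and $\psi'(\lambda)$ are negligible, while $\psi''\prec1$ and $\psi'''\prec1$.

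There are three steps. The history before time $S-U$ contributes $o(\ep)$. The state at time $S-U$ may be replaced by a product measure. For that measure the answer can be computed.

\begin{lemma}\label{past}
$\E\,\tilde F_U(\zeta(S-U))=o(\ep)$.
\end{lemma}

\begin{proof}
Write $u=S-s$ and $\Lambda(s)=\Lambda_u(\zeta(s))$. Going back from time $S-U$, cut time into blocks of integer length $b$ of order $u^{1/3}$. Stop when $u$ reaches a value $T\in[K^{3/4},2K^{3/4}]$. By (ii) and Lemma \ref{profile},
$$\tilde F_T(\zeta(S-T))\prec\eta(T)^2\le CK^{-13/24},$$
which is $o(\ep)$. It remains to estimate (\ref{duhamel}) over $U\le u\le T$.

Shift the configuration by $-j$, where $j\prec1$, one particle at a time. Moving a particle from $x$ to $x-j$ changes $\tilde F_u$ by
$$\int_{u-L}^u\big(f_\tau(x-j)-f_\tau(x)\big)\,\E\big[\Psi(\cT'\cup\{\tau\})-\Psi(\cT')\big]\,d\tau ,$$
where $\cT'$ is the set of hitting times of the other particles. As in (ii), $\cT'$ is within $O_\prec(1/u)$ of a Poisson process of rate $\Lambda_u(\zeta)$. For that process the expectation integrates to $\psi'(\Lambda_u(\zeta))$. By (\ref{kernel}), the first factor is $-j\nabla f_u(x)+O_\prec(\ep u^{-5/2})$ when $x>|j|$. The particles with $x\le|j|$ contribute $O_\prec(\ep u^{-3/2})$. Summing,
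$$\tilde F_u(\zeta-j)-\tilde F_u(\zeta)=-j\,\psi'(\Lambda_u(\zeta))\sum_x\zeta_x\nabla f_u(x)+O_\prec(\ep u^{-3/2}).$$
The same expansion, with $j=-1$, holds for $\sum_i\nabla^-_i\tilde F_u$.

Put $c_u=\psi''(\lambda)\sum_xm_x\nabla f_u(x)$. Then $c_u\prec\ep u^{-1/2}$ and $\partial_uc_u\prec\ep u^{-3/2}$. By Lemma \ref{profile}, summation by parts and a Taylor expansion of $\psi'$, the expression (\ref{duhamel}) equals
\begin{equation}\label{feedback}
-\int c_u\,(\Lambda(s-)-\lambda)\,(dr_s-v\,ds)+O_\prec\Big(\int\ep u^{-1/2}\eta(u)^2\,du\Big).
\end{equation}

In each block $(s,s+b]$ we freeze the integrand at time $s$. The process $\Lambda$ is linear in $\zeta$, so it has no exclusion term. It is the sum of a martingale and of the contributions of the shifts and the drift. Per unit of time, the martingale has quadratic variation $\prec Ku\cdot\ep^2u^{-3}=u^{-2}$, and the other contributions are $\prec\ep u^{-1/2}$. So the mean oscillation of $\Lambda$ in the block is $\prec\sqrt b/u+b\ep u^{-1/2}\le Cu^{-1/6}\eta(u)$. Including the variation of $c_u$, freezing costs $\prec\ep u^{-2/3}\eta(u)$ per unit of time.

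Since $b\le K^{1/3}$, and $\eta(k)\le2k^{-1/2}$ for $k\le K^{1/3}$, Lemmas \ref{rough} and \ref{profile} give
$$\E\big[r(s,s+b]-vb\,\big|\,\cF_s\big]\prec\sum_{k\le b}k^{-1/2}\le2\sqrt b .$$
So the frozen term also has mean $\prec\ep u^{-2/3}\eta(u)$ per unit of time. The same bound holds for the error term in (\ref{feedback}), because $\eta(u)\le2u^{-1/6}$. Finally,
$$\int_U^T\ep u^{-2/3}\eta(u)\,du\le C\ep\big(U^{-1/6}+K^{-1/48}\big),$$
which remains $o(\ep)$ after multiplication by any power of $\log K$.
\end{proof}

Let $\mu$ be the product measure under which $\xi$ has law $\nu$, $\zeta_x$ is Bernoulli with mean $m_x$ for $x\le K$, and $\zeta_x=0$ for $x>K$. Let $F_u(\xi,\zeta)$ and $F^\circ_u(\xi,\zeta)$ be the means of $\Theta_u$ in the true and in the reference process started from $(\xi,\zeta)$. For $u<1$ we set $\Theta_u=\xi_1(u)-\rho-\Phi'(\lambda)(N(0,u]-\lambda u)$.

\begin{lemma}\label{replace}
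$\E\,\Theta_S=\mu(F_U)+o(\ep)$.
\end{lemma}

\begin{proof}
Call $(\xi_j)_{j\le U^2}$ together with $(\zeta_x)_{x\le U^2\sqrt K}$ the {\it local picture}. We claim that its law at time $t=S-U$ is within $U^{-2C_2-10}$ in total variation of its law under $\mu$.

Let $W=U^{4C_2+40}$, and replace the true process by the reference process during $[t-W,t]$. By Lemma \ref{short} and (\ref{nearest}), this costs $\prec W^{C_2}\ep$. For each walk, record its hitting time if this falls in the last $U^3$ time units, or its final position if this lies in $[1,U^2\sqrt K]$.

There are $\prec W$ relevant walks. By (\ref{kernel}), each produces a record with probability at most $CU^4/W$. When the starting point moves by one site, the law of the record changes by at most $CU^4W^{-1}(KW)^{-1/2}$. Now use Le Cam's inequality, and then summation by parts with Lemma \ref{profile}. The set of records is within $O_\prec(U^8/W+U^4W^{-1/2})$ of the one produced by Poisson initial data with means $m_x$.

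For these data, the hitting times are Poisson of rate $\lambda$ and independent of the final positions. By Lemma \ref{forget}, we may restart $\xi$ from $\nu$ at time $t-U^3$, with a negligible effect on the local picture. Then $\xi(t)$ has law $\nu$ and is independent of the positions. Passing from Poisson to Bernoulli positions costs $\sum_{x\le U^2\sqrt K}m_x^2\le C\ep U^6$. This proves the claim.

Now let $\Delta=F_U-F_U^\circ$. Under both laws it is overwhelming that the hypothesis of Lemma \ref{short} holds with $W=U$. In that case $\Delta$ depends only on the local picture, up to a negligible error, since labels of either stirring from outside it do not reach the front within time $U$. Moreover $|\Theta_U|\le CU^3$ on an overwhelming event, so $|\Delta|\le U^{C_2+4}(\ep+1/x_*)$.

The bound (\ref{nearest}) also holds under $\mu$, since $m_x\le\lambda x/K$. Coupling the local pictures and using the Cauchy--Schwarz inequality, we get
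$$\E\,\Delta(\xi(t),\zeta(t))-\mu(\Delta)\prec\ep/U .$$
By the Markov property, (i) and Lemma \ref{past}, it follows that $\E\,\Theta_S=\mu(F_U)-\mu(F^\circ_U)+o(\ep)$.

By Chernoff's bound, (i) also applies under $\mu$, so we may replace $F_U^\circ$ by $\tilde F_U$. For Poisson data, the mean of $\tilde F_U$ is $\psi(\lambda)$, which is negligible. Adding two particles at one site gives a second difference of $\tilde F_U$ which is $\prec U^{-2}$. Replacing Poisson by Bernoulli variables one site at a time, we obtain
$$\mu(\tilde F_U)\prec U^{-2}\sum_{x\le\sqrt{KU}\log K}m_x^2\prec\ep U^{-1/2}.\qedhere$$
\end{proof}

\begin{lemma}\label{compute}
$\mu(F_U)=(\lambda vI+o(1))\,\ep$.
\end{lemma}

\begin{proof}
In this proof, $\approx$ denotes equality up to $O(U^C/K)$, uniformly in $u\le U$. The mean conversion rate under $\mu$ is $\lambda+O(1/K)$. Hence the backward equation gives
$$\mu(F_0)=0,\qquad \frac d{du}\mu(F_u)\approx\mu(\cL F_u).$$
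Write $F=F_u$. Let $D_xF$ be the difference between the values of $F$ at $\zeta_x=1$ and at $\zeta_x=0$, and let $\sigma_x=m_{x+1}-m_x$. On an overwhelming event, $|F|\le U^C$ and the dependence of $F$ on the sites beyond $3U\sqrt K$ is negligible. We restrict all sums to $1\le x\le3U\sqrt K$. There, $\sigma_x=(\lambda/K)(1+O(U\ep))$.

Define two functions of $\xi$ by averaging over $\zeta$:
$$\bar F(\xi)=\mu(F\,|\,\xi),\qquad A(\xi)=\sum_x\sigma_x\,\mu(D_xF\,|\,\xi).$$
The sequences $\theta\zeta$ and $0\zeta$ have product laws with means $m_{x+1}$ and $m_{x-1}$. Since $\sum\sigma_x\le CU\ep$, a first order expansion shows that the average of $F$ is $\approx\bar F+A$ in the first case and $\approx\bar F-A$ in the second.

The exchange of $\zeta_x$ and $\zeta_{x+1}$ contributes to $\mu(\cL F)$ exactly
$$K\sigma_x\,\mu(D_xF-D_{x+1}F)-K\sigma_x^2\,\mu(D_xD_{x+1}F).$$
We have $K(\sigma_x-\sigma_{x-1})=-v\sigma_x$ and $\sigma_0=m_1$. Summing by parts, these exchanges contribute in total
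$$\approx Km_1\,\mu(D_1F)-v\,\nu(A)-K\sum_x\sigma_x^2\,\mu(D_xD_{x+1}F).$$
The first of these terms, together with the last term of (\ref{gen}), gives
$$\approx\lambda\,\nu\big(\bar F(1\,\cdot)+A(1\,\cdot)-\bar F\big).$$
Since $\mu(\zeta_1)=O(1/K)$, the right and left jumps of the leader give
$$\approx\nu\big(\bar F(0\,\cdot)+A(0\,\cdot)-\bar F\big)+\nu\big((1-\xi_1)(\bar F\circ\theta-\bar F)\big)-(1-\rho)\,\nu(A).$$

With the exchanges in $\xi$, the terms in $\bar F$ add up to $\nu(\mathcal A_\lambda\bar F)=0$. By (\ref{prepend}), $\nu(A(0\,\cdot))=\nu(A)-v\,\nu(JA)$. So the coefficient of $\nu(A)$ is $-v+\lambda+1-(1-\rho)=0$, and that of $\nu(JA)$ is $\lambda-v=-\rho$. Therefore
\begin{equation}\label{two}
\mu(\cL F_u)\approx-\frac{\rho\lambda}K\sum_x\mu(JD_xF_u)-\frac{\lambda^2}K\sum_x\mu(D_xD_{x+1}F_u).
\end{equation}

By Lemma \ref{short}, replacing $F_u$ by $F_u^\circ$ changes the $x$-th term of each sum by at most $U^C(\ep+1/x)$. Replacing the other particles by Poisson data changes it by at most $U^C\ep$. After summation, both changes are within the precision of (\ref{two}).

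With Poisson data, $\xi$ is the stationary auxiliary process. The operator $J$ adds an injection at time $0$, and $D_x$ adds one at a time with density $f_\tau(x)$. The part of $\Theta_u$ that is linear in $N$ has no second differences. Hence
\begin{equation}\label{final}
\begin{aligned}
\mu(\cL F_u)\approx{}&-\rho\lambda\ep\int_0^uk_1(\tau)\,h(u,u-\tau)\,d\tau\\
&-\lambda^2\ep\int_0^u\!\!\int_0^uk_2(\tau,\tau')\,h(u-\tau,u-\tau')\,d\tau\,d\tau',
\end{aligned}
\end{equation}
where
$$k_1(\tau)=\ep\sum_{x\ge1}f_\tau(x),\qquad k_2(\tau,\tau')=\ep\sum_{x\ge1}f_\tau(x)f_{\tau'}(x+1).$$

For $0<\tau\le K$, the formula for $p_\tau$ gives $f_\tau\le C/\tau$ and $k_1(\tau)\le C\tau^{-1/2}$. Thus
$$k_2(\tau,\tau')\le C\min\{\tau,\tau'\}^{-1/2}\max\{\tau,\tau'\}^{-1}.$$
By the local limit theorem, $f_\tau(\lfloor y\sqrt K\rfloor)\to y\,e^{-y^2/4\tau}/(2\sqrt\pi\,\tau^{3/2})$, with uniformly integrable tails. So as $K\to\infty$,
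$$k_1(\tau)\to\frac1{\sqrt{\pi\tau}},\qquad k_2(\tau,\tau')\to\frac1{2\sqrt\pi\,(\tau+\tau')^{3/2}} .$$

Integrate (\ref{final}) over $u\in[0,U]$. The bounds above and (\ref{hdecay}) allow dominated convergence. The first integral tends to $\int_0^\infty(\pi\tau)^{-1/2}H(\tau)\,d\tau=-I$. Writing $z=|\tau-\tau'|$, the second tends to
$$2\int_0^\infty H(z)\int_0^\infty\frac{d\tau}{2\sqrt\pi\,(2\tau+z)^{3/2}}\,dz=\int_0^\infty\frac{H(z)}{\sqrt{\pi z}}\,dz=-I .$$
The accumulated error $O(U^{C+1}/K)$ is $o(\ep)$. Since $\rho\lambda+\lambda^2=\lambda v$, the lemma follows.
\end{proof}

Lemmas \ref{replace} and \ref{compute} prove Proposition \ref{main}, and this completes the proof of Theorem \ref{thm2}.

\end{document}
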